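\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[FSOP and WTP without iteration]{Finite speed of propagation and waiting times for porous media equations with nonlinear conservative noise: a proof without iteration}
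\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 35K65, 35R60, 60H15}
\keywords{Porous media equation, conservative noise, support propagation, weighted energy}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gr\"un, Sauerbrey and Utley on finite speed of propagation and waiting times for stochastic porous media equations with nonlinear conservative noise. Both assertions follow from one differential inequality for one weighted energy, which is stopped once. The inequality is read off from the kinetic formulation by means of a test function whose truncation level depends on the weight. No approximation of the equation, moment estimate, Stampacchia-type iteration or stochastic filtering is needed. The proof also relaxes the flatness condition on the initial data to a Dini-type condition.
\end{abstract}

\maketitle

\section{Introduction}

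We study the short-time behavior of the support of non-negative solutions to
\begin{equation}\label{spme}\tag{sPME}
\begin{cases}
\d u=\Delta(u^m)\,\d t-\diver(u^n\circ \d W),\\
u(0)=u_0,
\end{cases}
\end{equation}
on the torus $\T^d=\R^d/\mathbb Z^d$. Here $m>1$, $1<n\le (m+1)/2$, and $W$ is a spatially correlated Wiener process. Solutions are understood in the kinetic sense of Fehrman and Gess \cite{FG}.

Two properties are of interest. Finite speed of propagation (FSOP) means that a ball at positive distance from $\supp u_0$ stays empty for an almost surely positive time. If this is also true of a ball which touches $\supp u_0$, one speaks of a waiting time phenomenon (WTP). Gr\"un, Sauerbrey and Utley \cite{GSU} showed that FSOP always holds for \eqref{spme}, and that a WTP occurs if $u_0$ is flat enough near the ball. Our aim is a simpler proof of their result, Theorem~\ref{thm_main} below.

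\subsection{Support propagation: State of the art}
For the deterministic equation both properties are classical \cite{Vazquez}, and energy methods based on Stampacchia's lemma give lower bounds on waiting times for many degenerate equations \cite{GG}. For linear multiplicative noise, FSOP was obtained by Barbu and R\"ockner \cite{BR} and by Gess \cite{Gess} after transforming the equation into a random PDE. Fischer and Gr\"un \cite{FiG} then developed a stochastic energy method which also yields waiting times. It ends with a filtering argument over infinitely many balls, energy levels and stopping times.

The proof in \cite{GSU}, to our knowledge the only one so far for \eqref{spme}, belongs to this line of work. It derives localized moment estimates for a viscous regularization and passes to the limit with the help of a global energy estimate. A two-step iteration lemma turns these estimates into a Stampacchia-type inequality, to which the filtering argument is applied. Sauerbrey and Utley \cite{SU} subsequently treated $n=1$ by moving the localization along a stochastic flow, again concluding by filtering.

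\subsection{Discussion of the results}
We work under the assumptions of \cite{GSU}, in every dimension and with the same exponent
\begin{equation}\label{theta}
\theta=\frac{2(\alpha+1)+d(m-1)}{2(n-1)},
\end{equation}
where $u_0\in L^{\alpha+1}(\T^d)$. We show that a closed set $F$ on which $u_0$ vanishes stays empty for a positive time as soon as
\[
\int_{\T^d\setminus F}\frac{u_0^{\alpha+1}}{\dist(x,F)^{\theta}}\,\d x<\infty .
\]
This is automatic if $F$ is at positive distance from $\supp u_0$, so FSOP needs no separate argument. For a ball touching the support, it is strictly weaker than the flatness condition of \cite{GSU}; see Remark~\ref{rem_log}. One restriction which is implicit in that condition has to be made explicit; see Remark~\ref{rem_class}.

\subsection{Strategy of the proof}
Let $\rho=\dist(\cdot,F)$ and $Y=\int\rho^{-\theta}u^{\alpha+1}$. Formally, It\^o's formula gives
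\[
\d Y+c\int\rho^{-\theta}\bigl|\nabla u^{\frac{\alpha+m}2}\bigr|^2\,\d t\le C\int\rho^{-\theta-2}\bigl(u^{\alpha+m}+u^{\alpha+2n-1}\bigr)\,\d t+\d\mathcal M
\]
with a local martingale $\mathcal M$. For the exponent \eqref{theta}, the integral on the right is controlled by a small multiple of the dissipation and a power of $Y$ \emph{itself}. Hence $Y$ stays finite for a while, and this forces $u=0$ on $F$. The weight thus handles at once all the scales over which \cite{FiG,GSU} iterate.

To make this rigorous, we replace $\rho^{-\theta}$ by smooth weights $w$ and test the kinetic formulation with a smooth version of $(x,v)\mapsto (w(x)v^\alpha)\wedge N$. It matters that the \emph{product} is truncated. The test function is then independent of $x$ for large $v$, so the error terms see only the truncated solution, and the estimate closes without any a priori bound. Moreover, the truncated energy is continuous in time, so that it can be stopped at a given level.

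The ingredients have the following origins. Estimating a local $L^{\alpha+1}$-energy and interpolating against its dissipation is the starting point of \cite{FiG,GSU}. In the deterministic theory, weighted differential inequalities were used by Bernis \cite{Bernis} for FSOP, and by Chipot and Sideris \cite{CS} and, with singular weights, Fischer \cite{Fischer} for upper bounds on waiting times. Lemma~\ref{lem_interp} is an inequality of Caffarelli--Kohn--Nirenberg type \cite{CKN}. The removal of the cutoff at large velocities follows \cite{FG}, and the final stopping argument is the usual Lyapunov estimate for exit probabilities \cite{Kushner}. What we add is the combination of the singular weight with the weight-dependent truncation.

\subsection{Organization of the manuscript}
Section~\ref{sec_prelim} contains the setting and the theorem. Section~\ref{sec_aux} provides the weights and the interpolation inequality, Section~\ref{sec_energy} the energy estimate, and Section~\ref{sec_proof} the conclusion. Appendix~\ref{app} concerns the flatness condition of \cite{GSU}.

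\section{Preliminaries and rigorous statement of the results}\label{sec_prelim}

\subsection{Assumptions and background on kinetic solutions}
Fix $T\in(0,\infty)$ and a complete probability space with a complete, right-continuous filtration. We assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $m>1$ and $1<n\le(m+1)/2$.
\item\label{A2} $0\le u_0\in L^{\alpha+1}(\T^d)$, where $\alpha\ge\max\{1,4n-4-m\}$.
\item\label{A3} $W=\sum_k\psi_k\beta_k$ with $\psi_k\in C^1(\T^d)$ and independent $\R^d$-valued Brownian motions $\beta_k$. The functions
\[
\Psi_1=\sum_k\psi_k^2,\qquad \Psi_2=\sum_k\psi_k\nabla\psi_k,\qquad \Psi_3=\sum_k|\nabla\psi_k|^2
\]
are continuous, and $\diver\Psi_2$ is bounded.
\end{enumerate}
Note that $\nabla\Psi_1=2\Psi_2$. For a function $\vp(x,v)$ on $\T^d\times(0,\infty)$ we put
\[
S_\vp(x,v)=\int_0^v\vp(x,r)\,\d r ,
\]
and $\nabla\vp$, $\Delta\vp$ denote derivatives in $x$ at fixed $v$. We use the notion of solution from \cite{FG}, as recalled in \cite[Section 2]{GSU}.

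\begin{defn}[Kinetic solution]\label{def_sol}
A non-negative, adapted process $u$ with continuous paths in $L^1(\T^d)$ is a kinetic solution to \eqref{spme} if
\begin{enumerate}[label=(\roman*)]
\item\label{K1} almost surely, $\|u(t)\|_{L^1}=\|u_0\|_{L^1}$ for all $t\in[0,T]$;
\item\label{K2} $u^n\in L^2(\Omega\times[0,T]\times\T^d)$;
\item\label{K3} $(u\wedge K)\vee K^{-1}\in L^2(\Omega\times[0,T];H^1(\T^d))$ for all $K\in\N$;
\end{enumerate}
and if there is a random, non-negative, locally finite measure $q$ on $\T^d\times(0,\infty)\times[0,T]$, whose integrals up to time $t$ against test functions are predictable, such that
\begin{enumerate}[label=(\roman*),start=4]
\item\label{K4} almost surely, $q\ge m\,\delta(v-u)\,v^{m-1}|\nabla u|^2$;
\item\label{K5} $\E\, q(\T^d\times[M,M+1]\times[0,T])\to0$ as $M\to\infty$;
\item for every $\vp\in C_c^\infty(\T^d\times(0,\infty))$, almost surely for all $t\in[0,T]$,
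\begin{equation}\label{kinetic}
\begin{split}
&\int_{\T^d}S_\vp(x,u(t))+\int_0^t\!\!\int_0^\infty\!\!\!\int_{\T^d}\partial_v\vp\,\d q
=\int_{\T^d}S_\vp(x,u_0)-\sum_k\int_0^t\!\!\int_{\T^d}\vp(x,u)\nabla(\psi_ku^n)\,\d x\cdot\d\beta_k\\
&\qquad-\int_0^t\!\!\int_{\T^d}\Bigl(mu^{m-1}\nabla u+\frac{n^2}2\Psi_1u^{2n-2}\nabla u+\frac n2u^{2n-1}\Psi_2\Bigr)\cdot(\nabla\vp)(x,u)\\
&\qquad+\frac12\int_0^t\!\!\int_{\T^d}\bigl(nu^{2n-1}\Psi_2\cdot\nabla u+\Psi_3u^{2n}\bigr)(\partial_v\vp)(x,u).
\end{split}
\end{equation}
\end{enumerate}
\end{defn}

Here $\nabla u$ is defined on $\{u>0\}$ through \ref{K3}. Under \ref{A1}--\ref{A3} there is exactly one kinetic solution \cite{FG}. Our proof uses nothing about it beyond Definition~\ref{def_sol}. In particular, the condition $\alpha\ge4n-4-m$ serves only to guarantee existence.

\subsection{Rigorous statement of results}
For a Borel set $F\subset\T^d$, define the waiting time
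\[
\tau_F=\inf\Bigl\{t\in(0,T]:\int_0^t\!\!\int_Fu>0\Bigr\}\wedge T .
\]
We exclude the trivial case $u_0=0$. Given $x_0\notin\supp u_0$, we write $R_0=\dist(x_0,\supp u_0)$ and $B_r=B_r(x_0)$.

\begin{defn}[FSOP and WTP]
The solution has \emph{finite speed of propagation} if $\P(\tau_{B_r}>0)=1$ for all $x_0\notin\supp u_0$ and $r\in(0,R_0)$. It exhibits a \emph{waiting time phenomenon} associated with $B_{R_0}$ if $\P(\tau_{B_{R_0}}>0)=1$.
\end{defn}

Let $\kappa=(\kappa_1,\kappa_2)$, where
\[
\kappa_1=\frac{\alpha+m}{\alpha+1}>1,\qquad
\kappa_2=\frac{2(\alpha+2n-1)+d(m+1-2n)}{2(\alpha+1)+d(m+1-2n)}>1 .
\]
For $\delta>0$, let $\mathscr C_{\delta,\kappa}$ be the class of $f\colon\R_+\to\R_+$ for which there are numbers $a_k>0$ with
\begin{equation}\label{class}
\sum_k\frac{a_{k-1}^{\kappa_i}}{a_k}<\infty\quad(i=1,2),\qquad
\sum_k\frac{f(2^{-k}\delta)}{a_k}<\infty,\qquad 2^{-\theta k}a_k\to0 .
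\end{equation}

\begin{thm}[FSOP and WTP for \eqref{spme}]\label{thm_main}
Assume \ref{A1}--\ref{A3}, let $u$ be the kinetic solution to \eqref{spme}, and let $\theta$ be given by \eqref{theta}. Then $u$ has finite speed of propagation. If $x_0\notin\supp u_0$ and
\begin{equation}\label{dini}
\int_{\T^d\setminus\overline{B_{R_0}}}\frac{u_0^{\alpha+1}}{\dist(x,B_{R_0})^\theta}\,\d x<\infty,
\end{equation}
then $u$ exhibits a waiting time phenomenon associated with $B_{R_0}$. Condition \eqref{dini} holds in particular if, for some $r_0>0$ and $f\in\mathscr C_{2r_0,\kappa}$,
\begin{equation}\label{flat}
\Lambda:=\sup_{r\in(0,r_0)}\frac1{f(r)r^\theta}\int_{B_{R_0+r}\setminus B_{R_0}}u_0^{\alpha+1}<\infty .
\end{equation}
\end{thm}

\begin{remark}\label{rem_class}
FSOP and the WTP under \eqref{flat} form the main theorem of \cite{GSU}. The last condition in \eqref{class} is not displayed in the definition of $\mathscr C_{\delta,\kappa}$ there. It is required by their proof, in which the levels $\mu_k=\mu2^{-\theta k}a_k$ must decrease to zero, and the statement is false without it; see Remark~\ref{rem_counter}.
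\end{remark}

\section{Notation and auxiliary results}\label{sec_aux}

A function $w\in C^\infty(\T^d)$ is called an \emph{$A$-weight} if
\begin{equation}\label{weight}
w\ge1,\qquad|\nabla w|\le Aw^{1+1/\theta},\qquad|\Delta w|\le Aw^{1+2/\theta}.
\end{equation}
The constants $c,C>0$ may depend on $d,m,n,\alpha,A$, on $\|u_0\|_{L^1}$, and on the bounds for the functions in \ref{A3}. They never depend on $w$ itself or on the truncation level $N$ introduced below. We fix a smooth, non-increasing $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

\begin{lemma}[Weights]\label{lem_weights}
There is $A=A(d,\theta)$ with the following property. For every closed, non-empty $F\subset\T^d$ there are $A$-weights $w_j$, $j\in\N$, such that $w_j\le A\dist(\cdot,F)^{-\theta}$ on $\T^d\setminus F$ and $w_j\to\infty$ on $F$.
\end{lemma}

\begin{proof}
Let $\rho=\dist(\cdot,F)$. Mollifying the indicator function of $\{\rho<\frac34 2^{-k}\}$ at scale $2^{-k-3}$, we obtain $\zeta_k\in C^\infty(\T^d;[0,1])$ which equals $1$ near $\{\rho\le2^{-k-1}\}$, vanishes near $\{\rho\ge2^{-k}\}$, and satisfies $|\nabla\zeta_k|\le C_d2^k$ and $|\Delta\zeta_k|\le C_d4^k$. Put
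\[
w_j=1+\sum_{k=1}^j2^{k\theta}\zeta_k .
\]
Clearly $w_j\to\infty$ on $F$, and $w_j=1$ near $\{\rho\ge1/2\}$. If $\rho(x)<1/2$, let $i$ be the largest $k\le j$ with $\rho(x)<2^{-k}$. Near $x$ we have $\zeta_k=1$ for $k<i$ and $\zeta_k=0$ for $i<k\le j$. Hence, at $x$,
\[
2^{(i-1)\theta}\le w_j\le C_\theta2^{i\theta},\qquad|\nabla w_j|\le C_d2^{i(\theta+1)},\qquad|\Delta w_j|\le C_d2^{i(\theta+2)} .
\]
Since $\rho(x)<2^{-i}$ here, and $\rho\le\sqrt d$ everywhere, the assertions follow.
\end{proof}

The value of $\theta$ enters through the identity
\begin{equation}\label{exponents}
\frac2\theta=\lambda\gamma,\qquad\text{where}\quad
\gamma=\frac{2(m-1)}{2(\alpha+1)+d(m-1)},\quad\lambda=\frac{2(n-1)}{m-1}\in(0,1].
\end{equation}

\begin{lemma}[Weighted interpolation]\label{lem_interp}
Let $w$ be an $A$-weight and let $z\ge0$ be bounded with $z^{(\alpha+m)/2}\in H^1(\T^d)$. Put
\[
D=\int_{\T^d}w\bigl|\nabla z^{\frac{\alpha+m}2}\bigr|^2,\qquad
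Y=\int_{\T^d}wz^{\alpha+1},\qquad
Z=\int_{\T^d}w^{1+\gamma}z^{\alpha+m}.
\]
Then $Z\le\eps D+C_\eps Y^{\kappa_1}$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Let $g=w^{1+\gamma/2}z^{\alpha+m}$. We use the Sobolev embedding $W^{1,1}(\T^d)\subset L^{d/(d-1)}(\T^d)$, where $d/(d-1)=\infty$ if $d=1$. Together with the Cauchy--Schwarz inequality, \eqref{weight} and $1/\theta\le\gamma/2$, it gives
\[
\|g\|_{L^{d/(d-1)}}\le C\int_{\T^d}(|\nabla g|+g)\le C\bigl(D^{1/2}Z^{1/2}+Z\bigr)\le C(D+Z).
\]
The exponents
\[
a=\frac{d(m-1)}{\alpha+1+d(m-1)}\in(0,1),\qquad b=\frac{\alpha+m}{\alpha+1+d(m-1)}=(1-a)\kappa_1
\]
satisfy $a\frac{d-1}d+b=1$ and $w^{1+\gamma}z^{\alpha+m}=g^a(wz^{\alpha+1})^b$. By H\"older's inequality,
\[
Z\le\|g\|_{L^{d/(d-1)}}^aY^b\le C(D+Z)^a(Y^{\kappa_1})^{1-a}.
\]
Since $Z<\infty$, Young's inequality completes the proof.
\end{proof}

\section{A weighted energy estimate for kinetic solutions}\label{sec_energy}

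We first take expectations in \eqref{kinetic}. After an integration by parts, its drift terms are described by the following expression, which is linear in $\vp$ and contains only derivatives of $\vp$:
\begin{equation}\label{remainder}
\begin{split}
R_\vp(x,v)={}&\int_0^v\Bigl[mr^{m-1}\Delta\vp+\frac{n^2}2r^{2n-2}\diver(\Psi_1\nabla\vp)-\frac n2r^{2n-1}\diver(\Psi_2\,\partial_v\vp)\Bigr](x,r)\,\d r\\
&-\frac n2v^{2n-1}\Psi_2\cdot\nabla\vp(x,v)+\frac12v^{2n}\Psi_3\,\partial_v\vp(x,v).
\end{split}
\end{equation}

\begin{lemma}\label{lem_balance}
Let $\vp\in C^\infty(\T^d\times(0,\infty))$ satisfy $\partial_v\vp\ge0$. Suppose that, uniformly in $x$, $\vp=0$ for small $v$ and $\vp=c_\infty$ for large $v$, where $c_\infty$ is a constant. Then, for every stopping time $\tau\le T$,
\[
\E\int_{\T^d}S_\vp(x,u(\tau))+m\,\E\int_0^\tau\!\!\int_{\T^d}u^{m-1}|\nabla u|^2(\partial_v\vp)(x,u)
\le\int_{\T^d}S_\vp(x,u_0)+\E\int_0^\tau\!\!\int_{\T^d}R_\vp(x,u).
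\]
\end{lemma}

\begin{proof}
For large $M$, the function
\[
\vp_M=\vp\,\chi(v+1-M)=\vp-h_M,\qquad h_M(v)=c_\infty\bigl(1-\chi(v+1-M)\bigr),
\]
is admissible in \eqref{kinetic}. By \ref{K3} and the boundedness of $\Psi_1$ and $\Psi_3$, the stochastic integral is a square-integrable martingale. The three drift terms containing $\nabla u$ are of the form $\int V(x,u)\cdot\nabla u$, with $V$ compactly supported in $v\in(0,\infty)$. By \ref{K3} and the chain rule,
\[
\int_{\T^d}V(x,u)\cdot\nabla u\,\d x=-\int_{\T^d}\int_0^{u}(\diver_xV)(x,r)\,\d r\,\d x .
\]
(This is clear for smooth $V$; mollify $\Psi_1$ and $\Psi_2$ and use \ref{A3}.) The last two lines of \eqref{kinetic} therefore equal $\int_0^t\int R_{\vp_M}(x,u)$.

The derivative $h_M'$ is supported in $[M,M+1]$ and bounded uniformly in $M$. Thus \ref{K4} and $\partial_v\vp\ge0$ give, almost surely,
\[
\int_0^\tau\!\!\int_0^\infty\!\!\!\int_{\T^d}\partial_v\vp_M\,\d q\ge m\int_0^\tau\!\!\int_{\T^d}u^{m-1}|\nabla u|^2(\partial_v\vp)(x,u)-C_\vp\,q(\T^d\times[M,M+1]\times[0,T]).
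\]
Since $h_M$ does not depend on $x$, we also have $|R_{\vp_M}-R_\vp|=|R_{h_M}|\le C_\vp v^{2n}\mathbf 1_{\{v\ge M\}}$, and $R_\vp$ is bounded. Now evaluate \eqref{kinetic} at $t=\tau$, take expectations and let $M\to\infty$. The two errors vanish by \ref{K5} and \ref{K2}, and $S_{\vp_M}\nearrow S_\vp$.
\end{proof}

For $N\ge2$, let $\eta_N(y)=\int_0^y(1-\chi(s))\chi(s/N)\,\d s$. This function is non-decreasing, vanishes on $[0,1]$, has slope $1$ on $[2,N]$, and is constant on $[2N,\infty)$. Moreover, for $y\ge0$,
\begin{equation}\label{eta}
(y\wedge N)-2\le\eta_N(y)\le y,\qquad\eta_N'(y)+y|\eta_N''(y)|\le C\,\mathbf 1_{\{y\le2N\}} .
\end{equation}
Given an $A$-weight $w$, we define the test function and the energy
\begin{equation}\label{energy}
\vp(x,v)=\eta_N\bigl(w(x)v^\alpha\bigr),\qquad X_t=\int_{\T^d}S_\vp(x,u(t,x))\,\d x .
\end{equation}
Lemma~\ref{lem_balance} applies to $\vp$. Since $\vp$ is bounded and $u$ is continuous in $L^1(\T^d)$, the non-negative adapted process $X$ is continuous.

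\begin{prop}[Weighted energy estimate]\label{prop_energy}
For every stopping time $\tau\le T$,
\[
\E X_\tau\le X_0+C\,\E\int_0^\tau(1+X_t)^{\kappa_1}\,\d t .
\]
\end{prop}

\begin{proof}
Truncate $u$ between two smooth positive functions by setting
\[
z=\bigl(u\vee(2/w)^{1/\alpha}\bigr)\wedge(N/w)^{1/\alpha}.
\]
By \ref{K3}, $z^{(\alpha+m)/2}\in L^2(\Omega\times[0,T];H^1(\T^d))$. Let $D,Y,Z$ be the quantities of Lemma~\ref{lem_interp} for $z(t)$. Then $Y$ and $Z$ are bounded and $D$ is integrable on $\Omega\times[0,T]$.

\emph{The dissipation.} On $\{2<wu^\alpha<N\}$ we have $z=u$ and $(\partial_v\vp)(x,u)=\alpha wu^{\alpha-1}$, so that
\[
mu^{m-1}|\nabla u|^2(\partial_v\vp)(x,u)=\frac{4m\alpha}{(\alpha+m)^2}\,w\bigl|\nabla z^{\frac{\alpha+m}2}\bigr|^2 .
\]
Elsewhere $z$ equals $(2/w)^{1/\alpha}$ or $(N/w)^{1/\alpha}$. There, by \eqref{weight} and \eqref{exponents}, $w|\nabla z^{(\alpha+m)/2}|^2\le Cw^{1+\gamma}z^{\alpha+m}$ almost everywhere. Hence
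\begin{equation}\label{step1}
m\int_{\T^d}u^{m-1}|\nabla u|^2(\partial_v\vp)(x,u)\ge cD-CZ .
\end{equation}

\emph{The remainder.} With $y=wv^\alpha$ and the derivatives of $\eta_N$ evaluated at $y$,
\begin{align*}
\nabla\vp&=\eta_N'v^\alpha\nabla w,&\Delta\vp&=\eta_N'v^\alpha\Delta w+y\eta_N''v^\alpha|\nabla w|^2/w,\\
v\,\partial_v\vp&=\alpha\eta_N'v^\alpha w,&v\,\nabla\partial_v\vp&=\alpha(\eta_N'+y\eta_N'')v^\alpha\nabla w .
\end{align*}
By \eqref{weight} and \eqref{eta}, each of these is bounded in modulus by $Cw^{1+2/\theta}v^\alpha\mathbf 1_{\{wv^\alpha\le2N\}}$. If $v\le u$ and $wv^\alpha\le2N$, then $v\le2^{1/\alpha}z$. It follows from \eqref{remainder} that
\[
|R_\vp(x,u)|\le Cw^{1+2/\theta}\bigl(z^{\alpha+m}+z^{\alpha+2n-1}\bigr).
\]
By \eqref{exponents}, we have $w^{2/\theta}\le w^\gamma$ and $w^{1+2/\theta}z^{\alpha+2n-1}=(w^{1+\gamma}z^{\alpha+m})^\lambda(wz^{\alpha+1})^{1-\lambda}$. Young's inequality gives
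\begin{equation}\label{step2}
\int_{\T^d}|R_\vp(x,u)|\le C(Y+Z).
\end{equation}

\emph{Comparison of $Y$ and $X$.} Where $wu^\alpha<2$, we have $wz^{\alpha+1}=2z\le4$. Elsewhere $z\le u$, and $\vp(x,r)\ge wr^\alpha-2$ for $r\le z$ by \eqref{eta}. There, $S_\vp(x,u)\ge wz^{\alpha+1}/(\alpha+1)-2u$. Integrating and using \ref{K1}, we obtain
\begin{equation}\label{step3}
Y\le C(1+X).
\end{equation}

\emph{Conclusion.} Lemma~\ref{lem_balance}, \eqref{step1} and \eqref{step2} yield
\[
\E X_\tau\le X_0+\E\int_0^\tau\bigl(CY+CZ-cD\bigr)\,\d t .
\]
By Lemma~\ref{lem_interp} with $\eps=c/C$, the integrand is at most a constant times $Y+Y^{\kappa_1}$. It remains to insert \eqref{step3}.
\end{proof}

\section{Proof of the main result}\label{sec_proof}

Both parts of Theorem~\ref{thm_main} are special cases of the following statement.

\begin{thm}\label{thm_quant}
Let $F\subset\T^d$ be closed and non-empty. Suppose that $u_0=0$ almost everywhere on $F$ and that
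\[
I_F:=\int_{\T^d\setminus F}\frac{u_0^{\alpha+1}}{\dist(x,F)^\theta}\,\d x<\infty .
\]
Then $\P(\tau_F<t)\le C(1+I_F)\,t^{1/\kappa_1}$ for $0<t\le T\wedge1$. In particular, $\tau_F>0$ almost surely.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $0<r\le R_0$ and $F=\overline{B_r}$. Since $\partial B_r$ is a null set, $u_0=0$ almost everywhere on $F$, and $\tau_F=\tau_{B_r}$. If $r<R_0$, then $I_F\le(R_0-r)^{-\theta}\int u_0^{\alpha+1}<\infty$. If $r=R_0$, then $I_F<\infty$ is the assumption \eqref{dini}. Thus Theorem~\ref{thm_quant} gives FSOP and the WTP.

Finally, assume \eqref{flat}, and let $F=\overline{B_{R_0}}$ and $r_k=2^{1-k}r_0$. The shell $\{r_{k+1}\le\dist(\cdot,F)<r_k\}$ is contained in $B_{R_0+r_k}\setminus B_{R_0}$. Summing over these shells gives
\begin{equation}\label{shells}
I_F\le r_2^{-\theta}\int_{\T^d}u_0^{\alpha+1}+2^\theta\Lambda\sum_{k\ge2}f(r_k),
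\end{equation}
and the series converges by Lemma~\ref{lem_class}. This proves \eqref{dini}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_quant}]
For $j\ge2$, define $\vp^j$ and $X^j$ by \eqref{energy}, with $N=j$ and the weight $w_j$ of Lemma~\ref{lem_weights}. By \eqref{eta},
\[
X^j_0\le\int_{\T^d}w_ju_0^{\alpha+1}\le AI_F .
\]
Put $K=t^{-1/\kappa_1}\ge1$ and apply Proposition~\ref{prop_energy} with $\tau=\inf\{s\ge0:X^j_s\ge K\}\wedge t$. We have $X^j_s<K$ for $s<\tau$. By continuity, $X^j_\tau\ge K$ on the event $E_j=\{\sup_{s\le t}X^j_s\ge K\}$. Therefore
\[
K\,\P(E_j)\le\E X^j_\tau\le AI_F+Ct(1+K)^{\kappa_1}\le C(1+I_F),
\]
with $C$ independent of $j$.

If $\tau_F<t$, then $\int_Fu(s)>0$ for some $s\le t$. By \eqref{eta}, $\vp^j(x,v)\to\infty$ for all $x\in F$ and $v>0$. Fatou's lemma shows that
\[
X^j_s\ge\int_F\int_0^{u(s,x)}\vp^j(x,v)\,\d v\,\d x\to\infty\qquad(j\to\infty).
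\]
Hence $\{\tau_F<t\}\subset\liminf_jE_j$, and so $\P(\tau_F<t)\le\liminf_j\P(E_j)\le C(1+I_F)/K$.
\end{proof}

\appendix

\section{Properties of the class $\mathscr C_{\delta,\kappa}$}\label{app}

\begin{lemma}\label{lem_class}
If $f\in\mathscr C_{\delta,\kappa}$, then the sequence $(a_k)$ in \eqref{class} is bounded. Consequently $\sum_kf(2^{-k}\delta)<\infty$.
\end{lemma}

\begin{proof}
By the first condition in \eqref{class}, there is $k_0$ such that $a_{k+1}\ge2a_k^{\kappa_1}$ for $k\ge k_0$. If $a_k\ge1$ for some $k\ge k_0$, then $a_{k+1+l}\ge2^{\kappa_1^l}$ for all $l\ge0$, which contradicts the third condition. So $(a_k)$ is bounded, and the second condition gives the claim.
\end{proof}

The two remarks below are not needed for the proof.

\begin{remark}\label{rem_log}
Condition \eqref{dini} is strictly weaker than \eqref{flat}. Suppose that the integral in \eqref{flat} is comparable to $r^\theta|\log r|^{-L}$ for small $r$. Summing over shells as in \eqref{shells} shows that \eqref{dini} holds for every $L>1$. On the other hand, if $f\in\mathscr C_{\delta,\kappa}$, then $\sum_ka_k^{\kappa_1}<\infty$ because $(a_k)$ is bounded. H\"older's inequality gives $\sum_kf(2^{-k}\delta)^{\kappa_1/(\kappa_1+1)}<\infty$. Thus \eqref{flat} requires $L>1+1/\kappa_1$.
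\end{remark}

\begin{remark}\label{rem_counter}
The third condition in \eqref{class} cannot be omitted. For $L>\max\{\kappa_1,\kappa_2\}$, the sequence $a_k=2^{L^k}$ and the function $f(r)=r^{-\theta}$ satisfy the first two conditions. With this $f$, \eqref{flat} holds for every $u_0\in L^{\alpha+1}(\T^d)$. But take $W=0$ and let $u_0$ be a Barenblatt profile with small support. The support then expands at positive speed from the start \cite{Vazquez}, and there is no waiting time.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BR} V.~Barbu and M.~R\"ockner, Localization of solutions to stochastic porous media equations: finite speed of propagation, \emph{Electron. J. Probab.} 17 (2012), no.~10, 1--11.

\bibitem{Bernis} F.~Bernis, Finite speed of propagation and continuity of the interface for thin viscous flows, \emph{Adv. Differential Equations} 1 (1996), 337--368.

\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg, First order interpolation inequalities with weights, \emph{Compositio Math.} 53 (1984), 259--275.

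\bibitem{CS} M.~Chipot and T.~Sideris, An upper bound for the waiting time for nonlinear degenerate parabolic equations, \emph{Trans. Amer. Math. Soc.} 288 (1985), 423--427.

\bibitem{FG} B.~Fehrman and B.~Gess, Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise, \emph{Arch. Ration. Mech. Anal.} 248 (2024), Paper No.~20; arXiv:2108.08858.

\bibitem{Fischer} J.~Fischer, Upper bounds on waiting times for the thin-film equation: the case of weak slippage, \emph{Arch. Ration. Mech. Anal.} 211 (2014), 771--818.

\bibitem{FiG} J.~Fischer and G.~Gr\"un, Finite speed of propagation and waiting times for the stochastic porous medium equation: a unifying approach, \emph{SIAM J. Math. Anal.} 47 (2015), 825--854.

\bibitem{Gess} B.~Gess, Finite speed of propagation for stochastic porous media equations, \emph{SIAM J. Math. Anal.} 45 (2013), 2734--2766.

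\bibitem{GG} L.~Giacomelli and G.~Gr\"un, Lower bounds on waiting times for degenerate parabolic equations and systems, \emph{Interfaces Free Bound.} 8 (2006), 111--129.

\bibitem{GSU} G.~Gr\"un, M.~Sauerbrey and J.~Utley, Finite speed of propagation and waiting time phenomena for stochastic porous media equations with nonlinear conservative noise, arXiv:2608.30548 (2026).

\bibitem{Kushner} H.~J.~Kushner, \emph{Stochastic Stability and Control}, Academic Press, New York, 1967.

\bibitem{SU} M.~Sauerbrey and J.~Utley, Parabolic-hyperbolic splitting in support propagation for stochastic porous media equations, arXiv:2609.11468 (2026).

\bibitem{Vazquez} J.~L.~V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, Oxford, 2007.

\end{thebibliography}

\end{document}
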